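# Continuum Limit of the Bound-State Spectrum with a Dynamical Zero Mode in Light-Cone Quantisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the effect of the gauge zero mode on the two-particle spectrum of two-dimensional SU(2) Yang–Mills theory with scalar adjoint matter. We prove that every level of the discretised light-cone Hamiltonian converges to the corresponding level of the ordinary scalar 't Hooft equation. The zero mode survives only as a finite renormalisation of the scalar mass. For the square-well vacuum this is exactly $\mu^2\to\mu^2+\frac{g^2}{6\pi}\ln\frac{\pi}{2}$. The result holds whether or not the zero mode is projected onto its ground state, and extends to other vacuum wavefunctions. At $\mu=0$ the lowest mass rises by between 26.6% and 28.3%, which replaces an earlier extrapolated estimate of 21%.

## 1 Introduction

Light-cone quantisation offers a description of hadrons in terms of a few constituents above a simple vacuum. That description is only as reliable as its treatment of the modes of vanishing longitudinal momentum. In discretised light-cone quantisation (DLCQ) [2] these modes can be isolated, and one can ask what remains of them when the harmonic resolution $K$ becomes infinite.

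For self-interacting scalars a good deal is known. Zero modes enter through tadpoles, which can be absorbed into the parameters of the Hamiltonian [7, 8]. Gauge theories contain in addition a *dynamical* zero mode, with its own wavefunction and Schrödinger equation.

A standard testing ground is two-dimensional Yang–Mills theory with an adjoint scalar [3]. Its zero modes were analysed for SU(2) in [4, 5], and the spectrum with the gauge mode frozen was computed in [6]. Müller, Kalloniatis and Pauli [1] then averaged the two-particle Hamiltonian over the zero-mode ground state. From a fit in $1/\ln K$ to data with $K\le1500$ they estimated a 21% shift of the lowest mass. They left the continuum equation open, and suggested that the zero mode modifies its principal value prescription. We know of no later determination of this limit.

Here we find the limit and prove convergence to it for every level. The principal value is unchanged. The whole effect is the vacuum average of the finite part of a tadpole, a function which already occurs in [5]. We also remove the projection onto the zero-mode ground state made in [1].

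The limiting equation is that of scalar QCD$_2$ [10], studied analytically in [11]. Our tools are standard: the ground-state representation [13] and convergence of quadratic forms [14]. The main new estimate is a positivity bound, uniform in the zero mode, which controls the smallest momenta.

We first review the model and bring the finite-$K$ problem to a positive form. We then take the continuum limit, bound the lowest mass, and close with some consequences.

## 2 Review of the Model

The Lagrangian is
$$\mathcal L={\rm Tr}\left(-\tfrac12F^{\alpha\beta}F_{\alpha\beta}+D^\alpha\Phi D_\alpha\Phi-\mu_0^2\Phi^2\right).$$
In the gauge $\partial_-A^+=0$ one variable $\zeta\in(-\frac12,\frac12)$ remains of $A^+$. The scalar has neutral quanta $a_n$ of integer momentum $n$. It also has charged quanta $b_m,d_m$ of momenta $m+\zeta$ and $m-\zeta$, with $m$ a positive half-integer.

As in [1], we omit the constrained zero mode and keep the states $a^\dagger a^\dagger|0\rangle$ and $b^\dagger d^\dagger|0\rangle$. We set $\hat g^2=g^2/16\pi=1$ and take the renormalised mass to satisfy $\mu^2\ge0$.

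Let $\Psi_0(\zeta)$ be the vacuum wavefunction with the Jacobian absorbed, and put $d\rho=|\Psi_0|^2d\zeta$. Write a state as $\Psi_0\phi$ and subtract the vacuum energy. The zero-mode Hamiltonian then becomes the form $T(\phi)=2\int|\partial_\zeta\phi|^2d\rho$.

With $\epsilon=\frac12-|\zeta|$ and $\bar\phi=\int\phi\,d\rho$, we shall use only that $T$ vanishes on constants and that
$$\int\epsilon^{-2}d\rho<\infty,\qquad T(\phi)\ge\Delta\int(\phi-\bar\phi)^2d\rho\quad\text{for some }\Delta>0. \tag{1}$$
Three cases are of interest:

- The square well of [1] has $d\rho=2\cos^2\pi\zeta\,d\zeta$ and $\Delta=6\pi^2$.
- The frozen theory has $\rho$ concentrated at $\zeta=0$.
- A double well, as proposed in [5], satisfies (1) if it has a gap and $\Psi_0$ vanishes linearly at the walls.

## 3 Eigenvalue Problem at Finite Resolution

### Matrix elements

Define
$$\tau(\zeta)=\sum_{m=1/2}^\infty\frac{\zeta^2}{m(m^2-\zeta^2)}=\sum_{m=1/2}^\infty\left[\frac{1}{2(m+\zeta)}+\frac1{2(m-\zeta)}-\frac1m\right]. \tag{2}$$
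The self-energies of $a_n$, $b_m$ and $d_m$ given in [1] are $I_n/n$, $J_m(\zeta)/(m+\zeta)$ and $J_m(-\zeta)/(m-\zeta)$, where
$$I_n=\mu^2+16+4\tau+16n\sum_{k=1/2}^{n-1/2}\frac{k^2+\zeta^2}{(k^2-\zeta^2)^2},$$
$$\frac{J_m(\zeta)}{m+\zeta}=\frac{\mu^2+16+2\tau}{m+\zeta}+8\sum_{k=1/2}^{m-1}\frac{k^2+\zeta^2}{(k^2-\zeta^2)^2}+\sum_{k=1}^{m-1/2}\frac8{k^2}+\frac4{(m-\zeta)^2}+\sum_{k=m+1}^\infty\frac{16k\zeta}{(k^2-\zeta^2)^2}.$$

Label a two-particle state by a *site* $s=(c,n)$. Here $c\in\{0,+,-\}$ is the charge of the first particle and $0<n<K$, with $n$ an integer for $c=0$ and a half-integer otherwise. The two momenta are $p=n+c\zeta$ and $\bar p=K-p$. Bose symmetry requires $\phi_{c,n}=\phi_{-c,K-n}$, and
$$|\phi\rangle=\frac1{\sqrt2}\sum_n\phi_{0,n}\,a_n^\dagger a_{K-n}^\dagger|0\rangle+\sqrt2\sum_m\phi_{+,m}\,b_m^\dagger d_{K-m}^\dagger|0\rangle$$
has squared norm $\sum_s\phi_s^2$. All matrices are real, so we take $\phi$ real.

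Write $s\sim s'$ if $s\ne s'$ and $(c,c')$ is one of the six pairs $(+,+)$, $(-,-)$, $(0,\pm)$, $(\pm,0)$. Each site is thus coupled to two lattices of momenta. Put
$$w(x)=x(1-x),\qquad W(x,y)=\frac{(x+y)(2-x-y)}{\sqrt{w(x)w(y)}}\ge4 .$$
The exchange element of [1] between sites $s\sim s'$ with momenta $p,q$ is $-2W/(p-q)^2$, where $W=W(p/K,q/K)$.

We have corrected one misprint here. The $aa$–$bd$ denominator is printed in [1] as $(n_1-n_3+\zeta)^2$, whereas the momentum transfer is $n_1-n_3-\zeta$.

The annihilation term of [1] is the non-negative form
$$A(\phi)=2\sum_{c=\pm}\Big(\frac1K\sum_n\phi_{c,n}\frac{\bar p-p}{\sqrt{p\bar p}}\Big)^2 .$$

Set $\tau_0=4\tau$ and $\tau_\pm=2\tau$. By partial fractions, each self-energy equals
$$\frac{\mu^2+16+\tau_c}{p}+4\sum_{q\ne p}\frac{{\rm sgn}\,q}{(p-q)^2},\qquad {\rm sgn}\,0=0 .$$
The sum runs over $\mathbb Z+\frac12+\zeta$ and $\mathbb Z+\frac12-\zeta$ if $c=0$, and over $\mathbb Z$ and $p+\mathbb Z$ otherwise.

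The second particle contributes the same sum with ${\rm sgn}(K-q)$. The two signs cancel outside $[0,K]$. Completing squares therefore gives
$$\langle\phi,H(\zeta)\phi\rangle=\sum_sU_s\phi_s^2+\sum_{s\sim s'}W\,\frac{(\phi_s-\phi_{s'})^2}{(p-q)^2}+A(\phi), \tag{3}$$
where the second sum is over ordered pairs and
$$U_s=(\mu^2+16+\tau_c)\Big(\frac1p+\frac1{\bar p}\Big)+4|c|\Big(\frac1{p^2}+\frac1{\bar p^2}\Big)-\sum_{s'\sim s}\frac{2W-8}{(p-q)^2}. \tag{4}$$

Now let $\phi$ depend on $\zeta$, and define
$$E_K(\phi)=\sum_sT(\phi_s)+\int\langle\phi,H(\zeta)\phi\rangle\,d\rho,\qquad N_K(\phi)=\frac1K\int\sum_s\phi_s^2\,d\rho .$$
Let $\Lambda_0(K)\le\Lambda_1(K)\le\cdots$ be the min–max values of $E_K/N_K$. They are the squared masses, up to a fixed normalisation which cancels in ratios.

Restricting to $\zeta$-independent $\phi$ gives the matrix diagonalised in [1]. We call its eigenvalues $\Lambda_j^{\rm proj}(K)$. By min–max, $\Lambda_j\le\Lambda_j^{\rm proj}$.

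### Positivity

A negative $U_s$ at small $p$ could produce levels running to $-\infty$ with $K$. We exclude this by proving
$$U_s\ge0\qquad\text{for all sites, all }\zeta\text{ and all }K\ge25. \tag{5}$$

Put $\eta=\epsilon+\frac12$ and $\xi=(1/\epsilon-3)_+$, where $(\cdot)_+$ is the positive part. The first term of (2) gives $2\tau\ge1/\epsilon+1/(1-\epsilon)-4$. Since also $\tau\ge0$, we have $2\tau\ge\xi$.

We have $W=V\bar V$ with $V=2+(\sqrt p-\sqrt q)^2/\sqrt{pq}$, and $\bar V$ the same expression in $\bar p$ and $\bar q=K-q$. Since $(\sqrt p-\sqrt q)^2\le|p-q|$,
$$\frac{2W-8}{(p-q)^2}\le G_1+G_2+G_3,$$
where
$$G_1=\frac4{\sqrt{pq}\,(\sqrt p+\sqrt q)^2},\qquad G_2=\frac4{\sqrt{\bar p\bar q}\,(\sqrt{\bar p}+\sqrt{\bar q})^2},\qquad G_3=\frac2{\sqrt{p\bar pq\bar q}} .$$
Each $G_i$ is convex in $q$, and $\int_0^YG_1\,dq=8\sqrt Y/[p(\sqrt p+\sqrt Y)]$. With $p=K\sin^2\vartheta$,
$$\int_0^K\sum_iG_i\,dq=\frac8p+\frac8{\bar p}-\frac{8\tan\frac\vartheta2+8\tan(\frac\pi4-\frac\vartheta2)-2\pi}{\sqrt{p\bar p}}\le\frac8p+\frac8{\bar p}, \tag{6}$$
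because $16\tan\frac\pi8>2\pi$. A convex function is at most its average over a centred unit cell. Hence (6) also bounds the sum over the integer lattice.

A charged lattice is $\{\epsilon,\epsilon+1,\dots,K-1+\epsilon\}$, after reflecting all momenta about $K/2$ if necessary. Since $G_2$ increases with $q$, its sum is at most its sum over the half-integers, and so at most its integral. For $i=1,3$, apply convexity at every point but the first. The sum then exceeds the integral by at most
$$X_i=G_i(\epsilon)-\int_0^\eta G_i\,dq .$$

For $X_3$, use $K/(K-\epsilon)\le10/9$ to get
$$X_3\le\frac2{\sqrt{Kp\bar p}}\Big[\sqrt{\tfrac{10}{9\epsilon}}-2\sqrt\eta\Big].$$
The identity $\frac{10}{9\epsilon}-4\eta=(\frac1\epsilon-3)(\frac{10}9+\frac{4\epsilon}3)$ shows that the bracket is at most $\xi/2$. For $K\ge25$ it follows that $X_3\le0.1\,\xi\,(1/p+1/\bar p)$.

For $X_1$, suppose first that $p=\epsilon$. Then $c\neq0$ and $X_1\le G_1(\epsilon)=1/p^2$. Otherwise $p\ge1$, and with $r=p^{-1/2}\le1$,
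$$pX_1=\frac{4r}{\sqrt\epsilon\,(1+r\sqrt\epsilon)^2}-\frac{8r\sqrt\eta}{1+r\sqrt\eta}\le\frac1{1+\sqrt\eta}\Big[\frac{4R}{\sqrt\epsilon}-8\sqrt\eta\Big]_+,\qquad R=\frac{1+r\sqrt\eta}{1+2r\sqrt\epsilon}.$$
There are two cases.

- If $\epsilon\ge\frac16$, then $R\le1$. Also $\frac1\epsilon-4\eta\le\frac43(\frac1\epsilon-3)$, so the bound vanishes for $\epsilon\ge\frac13$. For $\frac16\le\epsilon\le\frac13$ we have $\epsilon^{-1/2}+2\sqrt\eta\ge3.36$ and $1+\sqrt\eta\ge1.81$, which gives $pX_1\le0.9\,\xi$.
- If $\epsilon<\frac16$, then $R\le(1+\sqrt\eta)/(1+2\sqrt\epsilon)$. Here $4\sqrt\epsilon/(1+2\sqrt\epsilon)\le0.9$ and $8\sqrt\eta/(1+\sqrt\eta)\ge3.3$. Hence $pX_1\le(0.9/\epsilon-3.3)_+\le0.9\,\xi$.

A charged lattice therefore contributes at most
$$(8+2\tau)\Big(\frac1p+\frac1{\bar p}\Big)+|c|\Big(\frac1{p^2}+\frac1{\bar p^2}\Big)$$
to the sum in (4). A neutral site is coupled to two charged lattices and has $\tau_0=4\tau$. A charged site is coupled to one charged lattice and the integer lattice, and has $\tau_\pm=2\tau$. This proves (5).

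## 4 Continuum Limit in Presence of Zero Mode

### The limiting equation

The scalar 't Hooft operator [9, 10] is
$$\mathcal H_\mu f(x)=\frac{\mu^2}{w(x)}f(x)-4\,{\rm FP}\!\int_0^1\frac{W(x,y)}{(x-y)^2}f(y)\,dy, \tag{7}$$
with the usual finite-part (principal value) prescription. Expanding the numerator of $W$ as
$$(x+y)(2-x-y)=4w(x)+2(1-2x)(y-x)-(y-x)^2$$
gives
$$\mathcal H_\mu f=\frac{\mu^2f}{w}-16\big(\sqrt w\,g_f\big)'+\frac{4\ell(f)}{\sqrt w}, \tag{8}$$
where
$$g_f(x)={\rm P}\!\int_0^1\frac{f(y)\,dy}{(y-x)\sqrt{w(y)}},\qquad \ell(f)=\int_0^1\frac{f\,dy}{\sqrt{w}} .$$

For $f=1$ we have $g_f=0$ and $\ell=\pi$. Together with ${\rm FP}\!\int_0^1(x-y)^{-2}dy=-1/w$, this yields
$$\int_0^1\frac{2W-8}{(x-y)^2}\,dy=\frac8w-\frac{2\pi}{\sqrt w}. \tag{9}$$
It also yields the known quadratic form of (7) (see [11], Eq. (2.5)):
$$Q_\mu(f)=\int_0^1\Big(\frac{\mu^2}w+\frac{4\pi}{\sqrt w}\Big)f^2dx+2\iint W\,\frac{(f(x)-f(y))^2}{(x-y)^2}\,dx\,dy. \tag{10}$$

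We take $Q_\mu$ on all $f\in L^2(0,1)$ with $f(x)=f(1-x)$ and $Q_\mu(f)<\infty$. It is closed by Fatou's lemma and dominates the $H^{1/2}$ norm. The embedding $H^\sigma(0,1)\subset L^2(0,1)$ is compact for $0<\sigma<1$ [15]. Hence the spectrum is discrete, and we denote it by $\lambda_0(\mu^2)\le\lambda_1(\mu^2)\le\cdots$.

Smooth functions of compact support are dense in the form domain, even at $\mu=0$. To see this, first truncate $f$ in height, which converges in $Q_\mu$ by dominated convergence. Next put $t=\ln\frac x{1-x}$, in which
$$\frac{W\,dx\,dy}{(x-y)^2}\le\frac{\cosh\frac{t-t'}2}{\sinh^2\frac{t-t'}2}\,dt\,dt' .$$
For a smooth even cutoff $\chi(t/L)$, the double integral in (10) is therefore $O(1/L)$. It follows that $\chi(t/L)f\to f$ in $Q_\mu$ for bounded $f$. Finally mollify.

We now show that the limit of the discrete problem is (10), with $\mu^2$ replaced by
$$\mu_*^2=\mu^2+\tfrac13\sum_c\int\tau_c\,d\rho=\mu^2+\tfrac83\int\tau\,d\rho. \tag{11}$$

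### Pointwise limit

Represent $\phi$ by three step functions $f_K^c(x,\zeta)$. A charged site occupies the cell of length $1/K$ centred at $n/K$. A neutral site occupies $[n/K,(n+1)/K)$, and $f_K^0=0$ on $[0,1/K)$. Then $N_K=\sum_c\|f_K^c\|^2$ in $L^2(dx\,d\rho)$.

Fix $\zeta$ and let $p/K\to x\in(0,1)$. After multiplication by $K$, the sum in (4) consists of two Riemann sums for (9). The integrand is continuous apart from inverse square roots at the ends, so these sums converge. Thus
$$KU_s\to\frac{\mu^2+\tau_c(\zeta)}{w(x)}+\frac{4\pi}{\sqrt{w(x)}}. \tag{12}$$
The kernel $K^2W/(p-q)^2$ tends to $W(x,y)/(x-y)^2$ for $x\neq y$.

### Upper bound

Let $f$ be smooth, symmetric and of compact support, and set $\phi_{c,n}=f(n/K)$. This is independent of $\zeta$, so $T=0$. Also $N_K\to3\|f\|^2$. The term $A$ tends to zero uniformly in $\zeta$, since $\int f\,(1-2x)w^{-1/2}dx=0$.

On the support of $f$ we have $0\le KU_s\le C(1+\tau)\le C'/\epsilon$. For the second term of (3), use
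$$K^2(\phi_s-\phi_{s'})^2\le\|f'\|_\infty^2(n-n')^2 .$$

- If $|n-n'|\ge1$, then $(n-n')^2/(p-q)^2\le4$, and $W\le C\epsilon^{-1}(w(x)w(y))^{-1/2}$ on the cells.
- If $|n-n'|=\frac12$, the ratio is at most $1/(4\epsilon^2)$. The term vanishes unless both sites are next to the support of $f$, where $W$ is bounded.

The integrand is therefore dominated by $C\epsilon^{-2}(w(x)w(y))^{-1/2}$, which is integrable by (1). There are three charges and six ordered pairs, so dominated convergence gives $E_K\to3Q_{\mu_*}(f)$.

Apply this on $(j+1)$-dimensional spaces of such $f$. Density and min–max give
$$\limsup_{K\to\infty}\Lambda_j^{\rm proj}(K)\le\lambda_j(\mu_*^2). \tag{13}$$

### Lower bound

Let $\phi_K$ be any sequence, now allowed to depend on $\zeta$, with $N_K\le1$ and $E_K\le C$. By (5), every term of $E_K$ is non-negative. The gap in (1) gives
$$N_K(\phi_K-\bar\phi_K)\le\frac C{\Delta K}\to0 .$$
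Since $W\ge4$ and $|p-q|\le2|n-n'|$, Jensen's inequality gives
$$\sum_{s\sim s'}\frac{(\bar\phi_s-\bar\phi_{s'})^2}{(n-n')^2}\le C. \tag{14}$$

For two cells of one charged lattice that are $k\le K$ steps apart,
$$\iint|x-y|^{-3/2}dx\,dy\le C'K^{-1/2}k^{-3/2}\le C'k^{-2}.$$
So (14) bounds the averaged step functions $\bar f_K^\pm$ in $H^{1/4}(0,1)$, and a subsequence of each converges in $L^2$.

The terms of (14) with $n'=n+\frac12$ show that $\bar f_K^0-\bar f_K^\pm$ is $O(K^{-1/2})$ in $L^2(1/K,1)$. Hence all three $f_K^c$ converge in $L^2(dx\,d\rho)$ to one function $f(x)$, independent of $\zeta$. It is symmetric because $f_K^-(x)=f_K^+(1-x)$.

Pass to a further subsequence converging almost everywhere, and drop $T$ and $A$. Fatou's lemma applies by (5), and with (12) it gives
$$\liminf E_K(\phi_K)\ge3Q_{\mu_*}(f). \tag{15}$$

Now suppose $\Lambda_j(K)\to\Lambda$ along a subsequence. Choose $j+1$ vectors, orthonormal for $N_K$, on whose span $E_K\le(\Lambda_j(K)+1/K)N_K$. Extract limits $f_0,\dots,f_j$ as above. They satisfy $3\langle f_i,f_k\rangle=\delta_{ik}$.

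Applying (15) to each linear combination shows that $Q_{\mu_*}(f)\le\Lambda\|f\|^2$ on their span. Therefore $\lambda_j(\mu_*^2)\le\Lambda$. Together with (13) and $\Lambda_j\le\Lambda_j^{\rm proj}$, this proves the main result.

**Theorem 1.** *Let $\mu^2\ge0$ and let the vacuum satisfy (1). Then for every $j$,*
$$\lim_{K\to\infty}\Lambda_j(K)=\lim_{K\to\infty}\Lambda_j^{\rm proj}(K)=\lambda_j\Big(\mu^2+\tfrac83\int\tau\,d\rho\Big).$$

In the frozen theory $\mu_*=\mu$. Since $1/w\ge4$, any other vacuum raises every $\lambda_j$ by at least $4(\mu_*^2-\mu^2)$.

### The square well

For $p=m\pm\zeta$ we have $2\cos^2\pi\zeta=1-\cos2\pi p$. The terms of (2) are non-negative and can be integrated one at a time, so
$$\int\tau\,d\rho=\lim_{L\to\infty}\Big[\int_0^L\frac{1-\cos2\pi p}p\,dp-\sum_{m=1/2}^{L-1/2}\frac1m\Big].$$
The integral is $\gamma_E+\ln2\pi L+o(1)$ and the sum is $\gamma_E+\ln4L+o(1)$. Restoring the coupling, we obtain
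$$\boxed{\ \mu_*^2=\mu^2+\frac83\,\hat g^2\ln\frac\pi2=\mu^2+\frac{g^2}{6\pi}\ln\frac\pi2\ } \tag{16}$$

## 5 Results for the Lowest State

We take $\mu=0$, as in [1], and bound $\lambda_0(0)$ and $\lambda_0(\mu_*^2)$. Only elementary functions need to be evaluated.

We use one consequence of the density shown above. If $v$ is smooth on $(0,1)$, lies in the form domain and obeys $|\mathcal H_\mu v|\le C/\sqrt w$, then $Q_\mu(v,f)=\int f\,\mathcal H_\mu v\,dx$ for every $f$ in the domain. This applies to all trial functions below.

### Zero mode frozen

Put $x=(1-\cos\theta)/2$. For $f=\cos n\theta$, Glauert's integral gives $\sqrt w\,g_f=-\pi\sin n\theta$. Then (8) becomes
$$\sqrt w\,\mathcal H_0\cos n\theta=16\pi n\cos n\theta+4\pi\delta_{n0}. \tag{17}$$
For $f=\gamma_0+\sum_{k\ge1}\gamma_k\cos2k\theta$ this yields
$$Q_0(f)=4\pi^2(\gamma_0^2+4X^2),\qquad X^2=\sum_{k\ge1}k\gamma_k^2 .$$

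We have $dx=\frac12\sin\theta\,d\theta$ and $\int\cos2k\theta\,dx=-1/(4k^2-1)$. By Cauchy–Schwarz,
$$\|f\|^2\le\gamma_0^2+2\sigma|\gamma_0|X+\frac\pi4X^2,\qquad\sigma^2=\sum_{k\ge1}\frac1{k(4k^2-1)^2}=\frac32-2\ln2<0.1138 .$$
Since $0.034\,(4.136-\pi/4)>0.1138$, the right-hand side is at most $1.034\,(\gamma_0^2+4X^2)$. Hence $\lambda_0(0)\ge4\pi^2/1.034$.

The trial function $1+\frac45w$ has $Q_0=5\pi^2$ and squared norm $1.288$. Thus
$$38.18\le\lambda_0(0)\le38.32. \tag{18}$$

### Zero mode included

Now $\mu_*^2=\frac83\ln\frac\pi2=1.204221$. Define $\beta\in(0,\frac12)$ by $16\pi\beta\tan\pi\beta=\mu_*^2$, and put $\alpha=1-2\beta$. Following the endpoint functions of [9], take
$$h=h_1+h_2=\frac{\cosh(\alpha t/2)}{\cosh(t/2)},\qquad h_1=x^\beta(1-x)^{1-\beta},\qquad h_2(x)=h_1(1-x).$$

For $0<|\nu|<1$ one has the standard integral
$${\rm P}\!\int_0^1\Big(\frac y{1-y}\Big)^\nu\frac{dy}{y-x}=\frac\pi{\sin\pi\nu}-\pi\cot\pi\nu\,\Big(\frac x{1-x}\Big)^\nu .$$
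It gives $\sqrt w\,g_h=\pi\tan\pi\beta\,(h_1-h_2)$. Moreover $(h_1-h_2)'=\beta h/w-2\cosh\beta t$. The $1/w$ terms in (8) therefore cancel. Using also (17),
$$\mathcal H_{\mu_*}h=B\cosh\beta t+\frac{4\ell}{\sqrt w},\qquad\mathcal H_{\mu_*}w=\mu_*^2+\frac{4\pi}{\sqrt w}\Big(8w-\frac78\Big). \tag{19}$$
The constants are
$$\beta=0.086245\ldots,\qquad B=32\pi\tan\pi\beta=27.925\ldots,\qquad\ell=\frac{\pi\alpha}{\cos\pi\beta}=2.6981\ldots$$

For the upper bound take $h+w$. Put $\kappa=2\pi\beta/\sin2\pi\beta$ and $P=(1-\beta^2)\pi\beta/(6\sin\pi\beta)$. Beta integrals give the following values, rounded to the digits shown.

| Pair | $Q_{\mu_*}$ | $L^2$ product |
|---|---|---|
| $h,h$ | $\frac B2(1+\alpha\kappa)+4\ell^2=55.222$ | $\frac13[1+2(1-\beta)\alpha\kappa]=0.86297$ |
| $h,w$ | $BP+\frac\pi2\ell=8.915$ | $(1-\frac\beta2)P=0.16025$ |
| $w,w$ | $\frac16\mu_*^2+\frac5{16}\pi^2=3.285$ | $\frac1{30}$ |

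The Rayleigh quotient is $76.34/1.2168<62.8$.

For the lower bound we use Barta's argument [13]. For positive $v$,
$$(f(x)-f(y))^2\ge(v(x)-v(y))\Big(\frac{f(x)^2}{v(x)}-\frac{f(y)^2}{v(y)}\Big).$$
So a pointwise inequality $\mathcal H_{\mu_*}v\ge\lambda v$ implies $Q_{\mu_*}(f)\ge\lambda\|f\|^2$ for smooth $f$ of compact support, and hence for all $f$.

Take $v=h+\frac78w$ and write $u=\sqrt w\in(0,\frac12]$. Comparing power series gives $\cosh\alpha z-1\le\alpha^2(\cosh z-1)$, so that $h\le\alpha^2+2(1-\alpha^2)u$. With (19) and $\cosh\beta t\ge1$,
$$v\le0.6848+0.6305\,u+0.875\,u^2,\qquad\mathcal H_{\mu_*}v\ge\frac{1.17}u+28.97+87.96\,u .$$
Consequently
$$\begin{aligned}u\,(\mathcal H_{\mu_*}v-61.5\,v)&\ge1.17-13.15\,u+49.18\,u^2-53.82\,u^3\\&=(u-\tfrac15)^2(27.652-53.82\,u)+0.0636\,u+0.06392,\end{aligned}$$
which is positive on $(0,\frac12]$. Thus
$$61.5\le\lambda_0(\mu_*^2)\le62.8. \tag{20}$$
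Combining (18) and (20) with Theorem 1 gives the shift.

**Theorem 2.** *At $\mu=0$, the continuum masses of the lowest state with the square-well zero mode and with the zero mode frozen at $\zeta=0$ satisfy*
$$1.266<\frac{M_{\rm with}}{M_{\rm without}}<1.283 .$$

The shift is described in [1] as upward in the introduction and as a reduction in the summary. It is upward, and it exceeds 21% of $M_{\rm without}$. Measured against the *heavier* mass it lies between 21.0% and 22.1%, close to the number quoted there. We have not repeated the finite-$K$ computation of [1].

Extrapolation is likely to be delicate in this problem. For the fermionic 't Hooft equation, van de Sande [12] found numerically that DLCQ errors decay as $K^{-2\beta}$, with $\beta$ the endpoint exponent. If that rate applies here, which we have not proved, the expansion parameter is still about $0.28$ at $K=1500$.

## 6 Summary and Outlook

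We have found the continuum limit of the two-particle spectrum in the presence of the dynamical zero mode. It is given by the ordinary scalar 't Hooft equation with the shifted mass (11). The principal value is not modified, and the excited states of the zero mode decouple. The analytic results of [11] for the even levels apply directly, with their mass parameter equal to $\mu_*^2/16$ in our units.

This explains how a single mode can matter at infinite resolution. The zero mode displaces the momenta of all charged quanta and so changes the logarithmically divergent tadpole by the finite amount (2). That change is the same at every parton momentum. At fixed bare mass it shifts the spectrum, and a finite change of the mass counterterm removes the shift from all levels at once.

Theorem 1 also settles the dependence on the shape of the vacuum potential, raised in [1]. A central barrier acts only through $\int\tau\,d\rho$. Since $\tau$ increases with $|\zeta|$, moving probability outwards raises every level. Since $\tau$ is even, a vacuum and its mirror image give the same spectrum.

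Our results concern the Hamiltonian of [1], and so retain its two-particle truncation and its omission of the constrained mode from the particle sector. It is natural to expect (11) to persist with more particles, but the number-changing terms spoil the sign structure used in (3), and we have no proof. That extension and the rate of convergence remain open.

## References

[1] A. S. Müller, A. C. Kalloniatis and H.-C. Pauli, hep-th/9803204.

[2] H.-C. Pauli and S. J. Brodsky, Phys. Rev. D32 (1985) 1993, 2001.

[3] K. Demeterfi, I. R. Klebanov and G. Bhanot, Nucl. Phys. B418 (1994) 15.

[4] H.-C. Pauli, A. C. Kalloniatis and S. S. Pinsky, Phys. Rev. D52 (1995) 1176.

[5] A. C. Kalloniatis, hep-th/9509027. The function $G[\zeta]$ of Eq. (4.36) there is $2\tau$.

[6] H.-C. Pauli and R. Bayer, hep-th/9510013.

[7] M. Burkardt, Phys. Rev. D47 (1993) 4628; M. Burkardt, F. Antonuccio and S. Tsujimaru, hep-th/9807035.

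[8] A. L. Fitzpatrick, J. Kaplan, E. Katz, L. G. Vitale and M. T. Walters, arXiv:1803.10793.

[9] G. 't Hooft, Nucl. Phys. B75 (1974) 461.

[10] S.-S. Shei and H.-S. Tsao, Nucl. Phys. B141 (1978) 445; W. A. Bardeen, R. B. Pearson and E. Rabinovici, Phys. Rev. D21 (1980) 1037.

[11] P. Meshcheriakov, arXiv:2509.19229.

[12] B. van de Sande, hep-ph/9605409.

[13] J. Barta, C. R. Acad. Sci. Paris 204 (1937) 472; R. L. Frank, E. H. Lieb and R. Seiringer, J. Amer. Math. Soc. 21 (2008) 925.

[14] U. Mosco, J. Funct. Anal. 123 (1994) 368.

[15] E. Di Nezza, G. Palatucci and E. Valdinoci, Bull. Sci. Math. 136 (2012) 521, Theorem 7.1.
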